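\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\P{\mathbb P}
\def\A{\mathbb A}
\def\F{\mathbb F}
\def\Ql{\overline{\mathbb Q}_\ell}
\def\eps{\varepsilon}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{Small fractional parts of powers in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha$ be a Laurent series over a finite field $\F_q$ of large characteristic and let $k\ge 2$. We show that for every large $n$ there is a nonzero polynomial $f$ of degree at most $n$ with $\|\alpha f^k\|<q^{-(\theta_k-\eps)n}$, where $\theta_k=(2k^2+k)/(3k^2+k-1)>2/3$. The known exponent was $1/k$. When the characteristic exceeds $kn$ we obtain the exponent $1-\eps$ asked for in the problem of Hardy and Littlewood. For irrational $\alpha$ and $k\ge1$ we also find infinitely many irreducible $P$ with $\|\alpha P^k\|<|P|^{-k/(2k-1)+\eps}$. For $k=1$ this is the conjectured exponent up to $\eps$.
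\end{abstract}

\maketitle

\section{Introduction}

Let $\F_q$ be a finite field of characteristic $p$ and let $\alpha\in\F_q((1/t))$. Put $|\alpha|=q^{\deg\alpha}$ and write $\|\alpha\|$ for the distance from $\alpha$ to $\F_q[t]$. Fix $k\ge1$. We ask for which exponents $\theta$ the inequality $\|\alpha f^k\|<q^{-\theta n}$ has a nonzero solution $f\in\F_q[t]$ of degree at most $n$, for all $\alpha$ and all large $n$. No $\theta>1$ has this property. Indeed, there are fewer than $q^{n+1}$ choices of $f$, and for each of them $\|\alpha f^k\|<q^{-n-1}$ holds for a proportion $q^{-n-1}$ of the $\alpha$.

Over the integers it is an open problem, going back to Hardy and Littlewood \cite{HL}, whether every $\theta<1$ is allowed. For $k=2$ Heilbronn \cite{He} obtained every $\theta<1/2$. Zaharescu \cite{Za} obtained every $\theta<4/7$, and every $\theta<2/3$ if one only asks for infinitely many solutions. For large $k$ the known exponents tend to zero; see \cite{Wo}. Over $\F_q[t]$, Spencer and Wooley \cite[Theorem 1.3]{SW} deduced the exponent $1/k$ from the Chevalley--Warning theorem (see also \cite{Ya} for more general polynomials). For $k$ prime to $p$ we know of no better result in the literature.

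Put
$$\theta_k=\frac{2k^2+k}{3k^2+k-1},$$
so that $\theta_1=1$, $\theta_2=10/13$, $\theta_3=21/29$, and $\theta_k>2/3$ for all $k$. We prove

\begin{theorem}[Main Theorem]
Let $k\ge1$ and $0<\eps<1/2$. Suppose that $p\ge 20k/\eps$ and $q\ge(2k+3)^{160/\eps}$, and let $\alpha\in\F_q((1/t))$.
\begin{enumerate}
\item[(a)] For every $n\ge30/\eps$ there is a nonzero $f\in\F_q[t]$ of degree at most $n$ with
$$\|\alpha f^k\|<q^{-(\theta_k-\eps)n}.$$
\item[(b)] If $30/\eps\le n<p/k$, there is such an $f$ with $\|\alpha f^k\|<q^{-(1-\eps)n}$.
\item[(c)] If $\alpha\notin\F_q(t)$, there are infinitely many monic irreducible $P\in\F_q[t]$ with
$$\|\alpha P^k\|<|P|^{-\frac{k}{2k-1}+\eps}.$$
\end{enumerate}
\end{theorem}

The hypotheses hold for every field of sufficiently large characteristic, in particular for every large prime field. Part (b) answers the question of Hardy and Littlewood in the range $n<p/k$. For $k\ge2$, a fixed field and $n\to\infty$, we do not reach the exponent $1-\eps$, and that case remains open.

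The solutions $f$ are the rational points of a projective variety $Z$, and we count them by comparing $Z$ with a smooth deformation. This is the method of Hooley and Katz \cite{Ho}, and its use with an action of the symmetric group is due to Sawin \cite{S1}. For a single equation, that is for a Weyl sum, Sawin \cite{S3}, following an idea of Pugin, bounded the singular locus by fixing root multiplicities and computing tangent spaces; see also \cite{Ha}. We use the same device in Section \ref{sing}. The new difficulty is that the singular locus of $Z$ can be larger than the expected dimension of $Z$. We show that $Z$ is a disjoint union of linear spaces, one for each suitable rational approximation to $\alpha$. If $Z$ has no rational point, then Frobenius fixes none of these spaces, and finitely many large ones contribute nothing to its trace. Infinitely many large ones can occur, through inseparability. In the range of (a) we show that they force a rational point to exist. This step uses a Wronskian as in the Mason--Stothers theorem, and is in the spirit of the work of Osgood \cite{Os} and Voloch \cite{Vo} on Riccati equations.

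\subsection*{The Distribution of $\alpha P$ as a Special Case of the Main Theorem}

For $k=1$, part (c) concerns the distribution of $\alpha P$ modulo one. Over the integers Matom\"aki \cite{Ma} obtained the exponent $1/3$, and Baier and Molla \cite{BM} proved the analogue over $\F_q[t]$. Molla \cite{Mo} recently reached every exponent below $\sqrt2-1$ for odd $p$ and $q$ large in terms of $p$. The same paper deduces from a theorem of Sawin \cite{S2} an exponent tending to $1$ with $q$, under a squarefreeness hypothesis on the convergents of $\alpha$. It conjectures the exponent $1$, and leaves open any improvement of $1/3$ for general $\alpha$ over prime fields. Part (c) gives $1-\eps$ for every irrational $\alpha$ in large characteristic. The exponent $1$ cannot be exceeded when $\alpha$ has bounded partial quotients.

\subsection*{Organization of the paper}

In Section 2 we introduce the variety $Z$ and recall the results from \'etale cohomology that we use.
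In Section 3 we divide $Z$ into linear spaces indexed by minimal denominators.
In Section 4 we bound the singular locus.
In Section 5 we obtain a rational point from an infinite family of minimal denominators.
In Section 6 we count points on $Z$.
Finally, in Section 7 we choose the parameters and prove the Main Theorem.

\section{Background}

Throughout, $p\nmid 2k$, $F$ is an algebraic closure of $\F_q$, and $K=F(t)$. We fix $\alpha$ and integers $1\le m\le n$, and put
$$M=kn+m-1,\qquad D=n-m.$$

\subsection*{The Variety of Solutions}

Let $V_e$ be the space of polynomials over $F$ of degree at most $e$, regarded as binary forms of degree $e$. Degrees, divisibility, $\gcd$ and $\lcm$ refer to forms, so a nonzero $\Gamma\in V_e$ has $e$ roots $z\in\P^1$, counted with multiplicities $\mult_z\Gamma$. We usually identify proportional forms. We write $\rad\Gamma$ for the product of the distinct linear factors of $\Gamma$, and $\nu(\Gamma)$ for their number. Let $\rho(\Gamma)$ be the smallest form whose $k$-th power is divisible by $\Gamma$. Its degree is
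$$c(\Gamma)=\sum_z\lceil\mult_z\Gamma/k\rceil\ \ge\ \deg\Gamma/k.$$

Let $\res$ denote the coefficient of $t^{-1}$. For $0\le e\le M$ put
$$I_e=\{\Gamma\in V_e:\ \res(\alpha\Gamma g)=0\ \text{ for all }g\in V_{M-e}\},$$
and let $I$ be the union of the $I_e$. Each $I_e$ is a subspace defined over $\F_q$. A multiple of an element of $I$ lies in $I$ if its degree is at most $M$. A \emph{minimal denominator} is a nonzero element of $I$ with no proper divisor in $I$.

Let $Z\subset\P(V_n)=\P^n$ be defined by the condition $f^k\in I$, that is, by the $m$ equations $\res(\alpha t^jf^k)=0$, $0\le j<m$, of degree $k$. The points of $Z(\F_q)$ are the nonzero $f\in\F_q[t]$ of degree at most $n$, up to scalars, with $\|\alpha f^k\|<q^{-m}$.

For $0\le a\le n$ put $X_a=\P(V_1)^a\times\P(V_{n-a})$, and let $\pi_a:X_a\to\P^n$ be the multiplication map. It is finite and invariant under $S_a$. Put $Z_a=\pi_a^{-1}(Z)$, so that $Z_0=Z$. Let $\Sigma_a\subset Z_a$ be the closed set where the differentials of the $m$ equations are linearly dependent. At a point over $f$ we can vary any one linear factor of $f$. So by Lagrange interpolation the image of $d\pi_a$ in $V_n/Ff$ contains the image of
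\begin{equation}\label{tangent}
(f/\rad f)\,V_{\nu(f)}.
\end{equation}
In particular $d\pi_a$ has rank at least $\nu(f)$ there.

\subsection*{Results from \'Etale Cohomology}

Cohomology is taken over an algebraic closure of the base field, with coefficients in $\Ql$ unless others are shown. Besides the trace formula, Poincar\'e duality and Artin's vanishing theorem, we use three results.

First, if $Y$ is proper over $\F_q$, the eigenvalues of Frobenius on $H^i(Y)$ have absolute value at most $q^{i/2}$ \cite[3.3.4]{De}.

Second, let $Y\subset\A^N$ be defined by $r$ equations of degree at most $d$, let $h$ be a polynomial of degree at most $d$, and let $\mathcal L_\psi(h)$ be its Artin--Schreier sheaf. By Katz \cite[Theorem 12]{Ka},
\begin{equation}\label{katz}
\sum_i\dim H^i_c(Y,\mathcal L_\psi(h))\le3(d+2)^{N+r}.
\end{equation}

Third, let $\mathcal Y$ be proper over $R=\F_q[[\varpi]]$, with special fiber $Y$ and with generic fiber $Y_\eta$ smooth of pure dimension $D$. There is a distinguished triangle $\Ql\to\Psi\to\Phi$ on $Y_F$ such that $H^i(Y,\Psi)=H^i(Y_\eta)$, the complex $\Phi$ vanishes at the points where $\mathcal Y$ is smooth over $R$, and $\Psi[D]$ is perverse \cite[Expos\'e XIII]{SGA7}, \cite[\S4]{Il}. The triangle is equivariant for automorphisms of $\mathcal Y$ over $R$ and for the Galois group of $\F_q((\varpi))$. We fix a lift of Frobenius to this group and also call it Frobenius.

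\section{Minimal denominators}

In this section we attach a rational function to each nonzero element of $I$, and use it to divide $Z$ into linear spaces. For a finite point $z\in\P^1(F)$ put $v_z=\ord_z$ and $\alpha_z=0$. At infinity put $v_\infty=\ord_\infty-M-2$ and $\alpha_\infty=\alpha$. Then
\begin{equation}\label{product}
\sum_zv_z(y)=-M-2\qquad(y\in K^\times).
\end{equation}
For $x\in K$ put $d_z(x)=\max(0,-v_z(x-\alpha_z))$.

\begin{lemma}\label{approx}
A nonzero form $\Gamma$ of degree $e\le M$ lies in $I$ if and only if some $x\in K$ satisfies $d_z(x)\le\mult_z\Gamma$ for all $z$. This $x$ is unique, and we denote it by $x_\Gamma$. If $\Gamma$ is minimal, then $d_z(x_\Gamma)=\mult_z\Gamma$ for all $z$.
\end{lemma}

\begin{proof}
The inequalities at the finite points say that $b=x\Gamma$ is a polynomial. The inequality at infinity says that $\ord_\infty(\alpha\Gamma-b)\ge M-e+2$. So $b$ is the polynomial part of $\alpha\Gamma$, and the coefficients of $t^{-1},\dots,t^{-(M-e+1)}$ in $\alpha\Gamma$ vanish. This is the condition $\Gamma\in I$, and the argument reverses. The form with multiplicities $d_z(x_\Gamma)$ therefore lies in $I$ and divides $\Gamma$, which gives the last claim.
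\end{proof}

\begin{lemma}\label{gcd}
If $\Gamma,\Gamma'\in I$ are nonzero and $\deg\lcm(\Gamma,\Gamma')\le M+1$, then $\gcd(\Gamma,\Gamma')\in I$.
\end{lemma}

\begin{proof}
We have $v_z(x_\Gamma-x_{\Gamma'})\ge-\max(\mult_z\Gamma,\mult_z\Gamma')$ for all $z$. By \eqref{product} this forces $x_\Gamma=x_{\Gamma'}$. Now apply Lemma \ref{approx} to the gcd.
\end{proof}

Both lemmas hold, with the same proofs, over any algebraically closed extension of $F$.

\begin{proposition}\label{partition}
For each $f\in Z(F)$ exactly one minimal denominator $\Gamma(f)$ divides $f^k$. Thus $Z(F)$ is the disjoint union, over the minimal denominators with $c(\Gamma)\le n$, of the linear spaces
$$L(\Gamma)=\P\big(\rho(\Gamma)V_{n-c(\Gamma)}\big).$$
Frobenius permutes these spaces, and if $Z(\F_q)$ is empty it fixes none of them.
\end{proposition}

\begin{proof}
Two divisors of $f^k$ have an lcm of degree at most $kn\le M$, so uniqueness follows from Lemma \ref{gcd}. The form $\Gamma$ divides $f^k$ exactly when $\rho(\Gamma)$ divides $f$. A nonempty linear space stable under Frobenius has a rational point.
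\end{proof}

The next lemma is used in Section \ref{families}.

\begin{lemma}\label{three}
Let $\Gamma_1,\Gamma_2,\Gamma_3$ be distinct minimal denominators with $\deg\Gamma_i+\nu(\Gamma_i)\le2M/3$, and put $x_i=x_{\Gamma_i}$. Then $(x_3-x_1)/(x_2-x_1)\in K^p$.
\end{lemma}

\begin{proof}
The $x_i$ are distinct by Lemma \ref{approx}. Put $y=x_2-x_1$, $y'=x_3-x_1$ and $\omega=y\,dy'-y'\,dy$. At a finite point $z$ let $\xi_i=x_i$, and at $z=\infty$ let $\xi_i=t^{M+2}(x_i-\alpha)$. Then $\xi_i$ has a pole of order at most $\mult_z\Gamma_i$. Consider
$$\omega_z=\sum_{i\bmod 3}(\xi_i\,d\xi_{i+1}-\xi_{i+1}\,d\xi_i).$$
It has a pole of order at most $1+\sum_i\mult_z\Gamma_i$ at $z$, and no pole if $z$ is not a root of $\Gamma_1\Gamma_2\Gamma_3$. We have $\omega=\omega_z$ for finite $z$, and $\omega=t^{-2M-4}\omega_\infty$. If $\omega\ne0$, its orders add up to $-2$, so
$$-2\ge2M+4-\sum_i\big(\deg\Gamma_i+\nu(\Gamma_i)\big)\ge4.$$
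Hence $\omega=0$, which means that $d(y'/y)=0$.
\end{proof}

\section{Dimension of the singular locus}\label{sing}

Let $\Omega$ be the set of $f\in Z(F)$ with $\deg\Gamma(f)+\nu(\Gamma(f))\le M$.

\begin{proposition}\label{singular}
We have $\pi_a(\Sigma_a)\subset\Omega$ for every $a$. For real $N$, the set of $f\in\Omega$ with $c(\Gamma(f))\ge N$ is constructible of dimension at most $n-N+kn/p$. If $p>kn$, then $\Omega$ is a finite union of spaces $L(\Gamma)$.
\end{proposition}

For the proof we sort the minimal denominators by their multiplicities. Let $\mu=(\mu_1,\dots,\mu_r)$ be positive integers with sum $e\le M$. Let $T_\mu\subset(\P^1)^r$ be the set of tuples of distinct points $z_i$ such that the form $\Gamma$ with a root of multiplicity $\mu_i$ at each $z_i$ is a minimal denominator. It is locally closed, because the condition is that $\Gamma$ lies in $I$ and that none of its $r$ divisors of degree $e-1$ does.

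\begin{lemma}\label{rigid}
If $e+r\le M$, then $\dim T_\mu\le e/p$.
\end{lemma}

\begin{proof}
Let $(\xi_i)$ be a tangent vector to $T_\mu$ at $(z_i)$. Use an affine coordinate $s$ in which all the $z_i$ are finite. The derivative of $\Gamma=\prod(s-z_i)^{\mu_i}$ along this vector is
$$\dot\Gamma=-\Gamma\sum_i\frac{\mu_i\xi_i}{s-z_i},$$
and it lies in $I_e$. Suppose that $S=\{i:\mu_i\xi_i\ne0\}$ is not empty. Then $\dot\Gamma\ne0$ and $\gcd(\Gamma,\dot\Gamma)=\Gamma/\prod_{i\in S}(s-z_i)$. The lcm has degree $e+|S|\le M$. By Lemma \ref{gcd} the gcd lies in $I$, contrary to minimality. So $\xi_i=0$ whenever $p\nmid\mu_i$, and at most $e/p$ of the $\mu_i$ are divisible by $p$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{singular}]
Let $f\in\pi_a(\Sigma_a)$. There is a nonzero $g\in V_{m-1}$ such that $\res(k\alpha gf^{k-1}\dot f)=0$ for all $\dot f$ in the space \eqref{tangent}. Since $p\nmid k$, this says that $gf^k/\rad f\in I_{M-\nu(f)}$. This form and $\Gamma(f)$ both divide $gf^k$, which has degree $M$. By Lemma \ref{gcd} and minimality, $\Gamma(f)$ divides $gf^k/\rad f$. Hence $\deg\Gamma(f)\le M-\nu(f)$. Also $\nu(\Gamma(f))\le\nu(f)$, so $f\in\Omega$.

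The set $\Omega$ is the union of the images of the varieties $T_\mu\times\P(V_{n-c})$ under $(\Gamma,w)\mapsto\rho(\Gamma)w$. Here $c=\sum\lceil\mu_i/k\rceil\le n$, $e\le kn$ and $e+r\le M$. The other two claims now follow from Lemma \ref{rigid}.
\end{proof}

\section{Infinite families of minimal denominators}\label{families}

In characteristic $p$ the spaces $L(\Gamma)$ can move. For example, if $\alpha$ is a $p$-th power, then $I$ contains linear systems of $p$-th powers. We show that a moving family of sufficiently large spaces yields a rational point.

\begin{proposition}\label{moving}
Let $k\ge2$, and let $N\le n$ be a real number such that
\begin{align}
3k(k+1)N+3k(k-1)n/p&\le(2k+1)M,\label{H1}\\
3N-M/k+2M/p&\le n.\label{H2}
\end{align}
If there are infinitely many minimal denominators with $c(\Gamma)\le N$, then $Z(\F_q)$ is not empty.
\end{proposition}

We first need a lower bound for the inseparable part of a moving denominator. For $\mu$ as in Section \ref{sing}, let $r_0$ be the number of $\mu_i$ prime to $p$, and let $e_1$ be the sum of the $\mu_i$ divisible by $p$.

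\begin{lemma}\label{wild}
If $\dim T_\mu>0$, then $e+e_1+r_0\ge M+2$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the form attached to the generic point of a curve in $T_\mu$, scaled to be monic as a polynomial in $t$. It is a minimal denominator over an algebraically closed extension of $F$. Its coefficients generate a field $E$ of transcendence degree $1$ over $F$. Let $\partial$ be a nonzero $F$-derivation of $E$. Applying it to the coefficients gives a nonzero element $\partial\Gamma$ of $I_e\otimes_F E$ which is not proportional to $\Gamma$.

A finite root whose multiplicity $\mu_i$ is prime to $p$ belongs to a separable irreducible factor of $\Gamma$ over $E$, which occurs to the power $\mu_i$. By the Leibniz rule it is a root of $\partial\Gamma$ of multiplicity at least $\mu_i-1$. The same bound is clear for a root at infinity. Thus $\gcd(\Gamma,\partial\Gamma)$ is a proper divisor of $\Gamma$ of degree at least $e-e_1-r_0$. It does not lie in $I$. By Lemma \ref{gcd} the lcm has degree at least $M+2$, and this degree is at most $e+e_1+r_0$.
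\end{proof}

\begin{proof}[Proof of Proposition \ref{moving}]
There is a $\mu$ with $\sum\lceil\mu_i/k\rceil\le N$ and $\dim T_\mu>0$. Let $\mathcal T$ be the infinite set of minimal denominators given by $T_\mu(F)$. It is stable under Frobenius. Put $Y=2kN-M$.

\emph{Step 1: the functions $x_\Gamma$ lie on a line.}
We have $e\le kN$ and $kr_0+e_1\le kN$. By Lemma \ref{wild}, $e_1+r_0\ge M-kN$. Subtracting gives $(k-1)r_0\le Y$. So every $\Gamma\in\mathcal T$ satisfies
$$\deg\Gamma+\nu(\Gamma)\le kN+\frac{Y}{k-1}+\frac{kn}{p}\le\frac{2M}{3},$$
where the last inequality is \eqref{H1}. In particular $0\le Y\le M/3$ and $kN+Y\le M$. By Lemma \ref{three}, all the $x_\Gamma$ with $\Gamma\in\mathcal T$ lie on one affine line $\mathcal L=x_0+K^py_0$ of the $K^p$-vector space $K$. This line is unique, so it is stable under Frobenius.

\emph{Step 2: local invariants of the line.}
For $z\in\P^1(F)$ put $a_z=\min_{x\in\mathcal L}d_z(x)$. Define $b_z\in\{1,\dots,p\}$ by
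$$a_z+b_z\equiv-v_z(y)\pmod p,$$
where $y$ is any nonzero difference of two elements of $\mathcal L$. The choice of $y$ does not matter. Both $a_z$ and $b_z$ are constant on Frobenius orbits. If $x,x'\in\mathcal L$ and $d_z(x)>a_z=d_z(x')$, then $v_z(x-x')=-d_z(x)$. Hence
\begin{equation}\label{options}
\text{for }x\in\mathcal L,\text{ either }d_z(x)=a_z\text{ or }d_z(x)\in a_z+b_z+p\mathbb Z_{\ge0}.
\end{equation}
The set $J=\{z:a_z>0\text{ or }b_z<p\}$ is finite. For $z\notin J$ every $d_z(x)$ with $x\in\mathcal L$ is divisible by $p$. Let $\Gamma_*$ be the form with roots in $J$ and multiplicities
$$\mult_z\Gamma_*=\begin{cases}a_z+b_z&\text{if }b_z<p/2,\\ a_z&\text{if }b_z>p/2.\end{cases}$$
We may take it to have coefficients in $\F_q$.

\emph{Step 3: an element of $I$ of the form $\Gamma_*U^p$.}
Since $\mathcal T$ is infinite, it contains distinct $\Gamma_1,\Gamma_2$ with the same multiplicity $n_z$ at each $z\in J$. Put $y=x_{\Gamma_1}-x_{\Gamma_2}$, and for all $z$ put
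$$\delta_z=v_z(y)+\mult_z\Gamma_1+\mult_z\Gamma_2\ge0.$$
By \eqref{product}, $\sum\delta_z=2e-M-2\le Y$. Let $\Theta$ be the form with roots in $J$ and multiplicities
$$u_z=\begin{cases}b_z&\text{if }b_z<p/2\text{ and }n_z=a_z,\\ p-b_z&\text{if }b_z>p/2\text{ and }n_z>a_z,\\ 0&\text{otherwise.}\end{cases}$$
By \eqref{options}, $\Gamma_1\Theta=\Gamma_*U^p$ for some form $U$.

We claim that $u_z<p/2<\delta_z$ in the first two cases. In the first case $v_z(y)\ge-a_z$ and $v_z(y)\equiv-a_z-b_z$ modulo $p$, so $\delta_z\ge a_z+p-b_z>p/2$. In the second case $v_z(y)\ge-n_z$, so $\delta_z\ge n_z\ge b_z>p/2$. It follows that $\deg\Theta\le Y$ and $\nu(\Theta)\le2Y/p$. Therefore
$$c(\Gamma_*U^p)\le c(\Gamma_1)+c(\Theta)\le N+Y/k+2Y/p.$$
Moreover $\Gamma_*U^p\in I$, because it is a multiple of $\Gamma_1$ of degree at most $kN+Y\le M$.

\emph{Step 4: descent to $\F_q$.}
The forms $U'$ of degree $\deg U$ with $\Gamma_*U'^p\in I$ make up a nonzero vector space which is stable under Frobenius. Choose a nonzero $U'$ in it with coefficients in $\F_q$. Comparing multiplicities point by point, we get
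$$c(\Gamma_*U'^p)\le c(\Gamma_*)+\lceil p/k\rceil\deg U,\qquad c(\Gamma_*U^p)\ge c(\Gamma_*)+\lfloor p/k\rfloor\deg U.$$
Since $\deg U\le M/p$ and $2Y\le M$, condition \eqref{H2} gives
$$c(\Gamma_*U'^p)\le N+Y/k+2M/p=3N-M/k+2M/p\le n.$$
So $\rho(\Gamma_*U'^p)$ has a multiple of degree $n$ defined over $\F_q$, and this multiple is a point of $Z(\F_q)$.
\end{proof}

\section{Counting points}

We identify $\P(V_e)(\F_q)$ with the set of effective divisors of degree $e$ on $\P^1_{\F_q}$. From now on $\mu(A)$ denotes the M\"obius function of a divisor $A$. For $Y=Z$ or $Y=\P^n$ put
$$N_a(Y)=\sum\mu(A),$$
where the sum is over the pairs $(A,B)\in\P(V_a)(\F_q)\times\P(V_{n-a})(\F_q)$ with $AB\in Y$. Thus $N_0(Y)=\#Y(\F_q)$.

\begin{proposition}\label{count}
Let $0\le\sigma\le D$ be real. Assume one of the following.
\begin{enumerate}
\item[(i)] $\dim\Sigma_a\le\sigma$.
\item[(ii)] $a=0$, and there is a closed Frobenius-stable set $T\subset\Sigma_0$ with $\dim T\le\sigma$ and the following property: $\Sigma_0\setminus T$ is a finite disjoint union of relatively closed subsets which Frobenius permutes without fixing any of them.
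\end{enumerate}
Then
$$\big|N_a(Z)-q^{-m}N_a(\P^n)\big|\le(2k+3)^{16n}\,q^{(D+\sigma+2)/2}.$$
\end{proposition}

Let $W$ be the sign-isotypic part of the direct image of $\Ql$ under $\P(V_1)^a\to\P(V_a)$. It is the sign local system on the reduced divisors, extended by zero, and its trace at $A$ is $(-1)^a\mu(A)$. So $(-1)^aN_a(Z)$ is the alternating trace of Frobenius on the sign-isotypic part $H^*(Z_a)^{\sgn}$. In the same way $(-1)^aN_a(\P^n)$ is the alternating trace on $H^*(X_a)^{\sgn}$. We begin with a bound for the Betti numbers, obtained by writing the sign character as a quadratic Gauss sum.

\begin{lemma}\label{betti}
The total dimension of $H^*(Z_a)^{\sgn}$ is at most $(2k+3)^{15n}$.
\end{lemma}

\begin{proof}
This space is the compactly supported cohomology of $W$ on the set of $(A,B)\in\P(V_a)\times\P(V_{n-a})$ with $A$ reduced and $AB\in Z$. Divide this set into at most $2(n+1)$ strata according to the multiplicities of $A$ and $B$ at infinity. On a stratum $S$ we regard $A$ and $B$ as monic polynomials, and $W$ is the sign local system of the roots of $A$. Let $b$ be the degree of the polynomial $A$. If $b=0$ we apply \eqref{katz} directly.

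If $b>0$, introduce polynomials $u,v,g,h,r$ of degrees less than $b-1$, $b$, $b$, $2b-2$, $b$ respectively, subject to
$$uA+vA'=1,\qquad g^2A'=hA+r.$$
The first equation is solvable exactly when $A$ is squarefree, and $u,v,h,r$ are determined by $A$ and $g$. Together with the equations of $Z$, this presents $S\times\A^b$ as a closed subscheme of an affine space of dimension at most $7n$. It is defined by at most $6n$ equations of degree at most $2k+1$.

The coefficient $r_{b-1}$ of $t^{b-1}$ in $r$ equals $\sum g(z)^2$, summed over the roots of $A$. On the cover of $S$ which orders the roots, the values $g(z)$ are coordinates on $\A^b$. The cohomology $H^*_c(\A^1,\mathcal L_\psi(y^2))$ is one-dimensional and lies in degree $1$, so $S_b$ acts on its $b$-th tensor power by the sign. By the K\"unneth formula, the direct image with compact supports of $\mathcal L_\psi(r_{b-1})$ on $S$ is geometrically $W[-b]$. By \eqref{katz} each stratum contributes at most $3(2k+3)^{13n}$. Finally $6(n+1)\le(2k+3)^{2n}$.
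\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
We first check that $m$ general forms of degree $k$ on $\P^n$ cut out a smooth subscheme of codimension $m$ in $X_a$. The points $x\in X_a$ with $\nu(\pi_a(x))=r$ form a set of dimension at most $r$. At such a point $d\pi_a$ has rank $r'\ge r$ by \eqref{tangent}. The condition that the forms vanish at $x$ with dependent differentials has codimension $m+\max(0,r'-m+1)>r$. This proves the assertion.

Since $\varpi R$ is infinite, we can therefore lift the equations of $Z$ to forms over $R$ which define a scheme in $X_{a,R}$ with generic fiber $Z_\eta$ smooth of pure dimension $D$. The group $S_a$ acts on this scheme, and the scheme is smooth over $R$ along $Z_a\setminus\Sigma_a$. We obtain an exact sequence
\begin{equation}\label{les}
H^{i-1}(\Sigma_a,\Phi)\to H^i(Z_a)\to H^i(Z_\eta)\to H^i(\Sigma_a,\Phi),
\end{equation}
compatible with $S_a$ and with Frobenius.

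The complement of $Z_\eta$ in $X_a$ is a union of $m$ affine open sets. By Artin's theorem and duality, the Gysin map is an isomorphism
\begin{equation}\label{gysin}
H^i(Z_\eta)\simeq H^{i+2m}(X_a)(m)\qquad(i>D).
\end{equation}

Let $T\subset\Sigma_a$ be closed of dimension at most $\sigma$. The restriction of $\Psi[D]$ to $T$ lies in perverse degrees $\le0$. So does the constant complex $\Ql[D+1]$ on $T$, because $\sigma\le D$. Hence the same is true of the restriction of $\Phi[D]$, and
\begin{equation}\label{small}
H^i(T,\Phi)=0\qquad(i>D+\sigma).
\end{equation}

We claim that Frobenius has the same trace on $H^i(Z_a)^{\sgn}$ and on $H^{i+2m}(X_a)(m)^{\sgn}$ for $i>D+\sigma+2$. In case (i) this follows from \eqref{les}, \eqref{gysin} and \eqref{small} with $T=\Sigma_a$.

In case (ii) the composition $H^i(\P^n)\to H^i(Z)\to H^i(Z_\eta)\to H^{i+2m}(\P^n)(m)$ is the cup product with the class of $Z_\eta$, so it is surjective for $i\ge0$. By \eqref{gysin}, the middle map of \eqref{les} is surjective for $i>D$. Hence for $i>D+1$ we have an exact sequence
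$$0\to H^{i-1}(\Sigma_0,\Phi)\to H^i(Z)\to H^{i+2m}(\P^n)(m)\to0.$$
For $i>D+\sigma+2$ the first term equals $H^{i-1}_c(\Sigma_0\setminus T,\Phi)$, by \eqref{small}. This is a direct sum over the pieces of $\Sigma_0\setminus T$. Frobenius permutes the summands and fixes none of them, so its trace is zero. The claim follows.

Thus only the degrees $i\le D+\sigma+2$ contribute to $N_a(Z)-q^{-m}N_a(\P^n)$. In these degrees the eigenvalues on $H^i(Z_a)$ and on $H^{i+2m}(X_a)(m)$ have absolute value at most $q^{(D+\sigma+2)/2}$. We conclude by Lemma \ref{betti}, since $H^*(X_a)$ has dimension at most $2^n$.
\end{proof}

\section{Proof of the Main Theorem}

In each part we take $m=\lceil\theta n\rceil$, where $\theta$ is the exponent to be proved. Then $0<\theta\le1-\eps$ and $(k+\theta)n-1\le M\le(k+1)n$. We always have $n\ge30/\eps$, and we will choose $\sigma\ge0$ with
\begin{equation}\label{gap}
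D-\sigma\ge2\eps n/5-1.
\end{equation}
Since $(2k+3)^{16n}\le q^{\eps n/10}$ and $3/2\le\eps n/20$, the bound in Proposition \ref{count} is then at most $q^{D-\eps n/20}$. Note that $q^{-m}N_0(\P^n)>q^D$. So in (a) and (b) it is enough to assume that $Z(\F_q)$ is empty and verify condition (ii), for this gives the contradiction $N_0(Z)>0$.

\begin{proof}[Proof of part (a)]
For $k=1$ this is Dirichlet's theorem, so let $k\ge2$. Put
$$\theta=\theta_k-\eps,\qquad N=(\theta+\eps/2)n,\qquad\sigma=n-N+kn/p.$$
Then $D-\sigma=N-m-kn/p\ge\eps n/2-1-\eps n/20$, so \eqref{gap} holds.

By the definition of $\theta_k$, the right side of \eqref{H1} exceeds the left side by at least
$$n\Big((3k^2+k-1)\eps-\tfrac32k(k+1)\eps-\frac{3k(k-1)}p\Big)-(2k+1)\ge\frac{k^2\eps n}2-(2k+1)>0.$$
Since $\theta_k\le2k/(3k-1)$, we have $(3-1/k)\theta\le2-5\eps/2$. So the left side of \eqref{H2} is at most
$$n\Big((3-1/k)\theta-1+\tfrac32\eps+\frac1{kn}+\frac{2(k+1)}p\Big)\le n\Big(1-\eps+\frac\eps{60}+\frac{3\eps}{20}\Big)<n.$$

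Suppose that $Z(\F_q)$ is empty. By Proposition \ref{moving} there are only finitely many minimal denominators with $c(\Gamma)\le N$. Let $T$ be the closure of the set of $f\in\Sigma_0$ with $c(\Gamma(f))>N$. It is stable under Frobenius, and $\dim T\le\sigma$ by Proposition \ref{singular}. The set $\Sigma_0\setminus T$ is covered by the finitely many spaces $L(\Gamma)$ with $c(\Gamma)\le N$. By Proposition \ref{partition} these are disjoint and Frobenius fixes none of them. So condition (ii) holds.
\end{proof}

\begin{proof}[Proof of part (b)]
Put $\theta=1-\eps$ and $\sigma=0$. Then $D\ge\eps n-1$, so \eqref{gap} holds. Since $p>kn$, Proposition \ref{singular} shows that $\Sigma_0$ is covered by finitely many spaces $L(\Gamma)$. If $Z(\F_q)$ is empty, Proposition \ref{partition} gives condition (ii) with $T$ empty.
\end{proof}

\begin{proof}[Proof of part (c)]
Put $\theta=k/(2k-1)-\eps$ and $\delta=\eps/20$. Let $\gamma$ be the degree of the denominator of a convergent of $\alpha$. Since $\alpha$ is irrational, $\gamma$ can be taken arbitrarily large. By the best approximation property of convergents, $\|\alpha Q\|\ge q^{-\gamma}$ for every nonzero $Q\in\F_q[t]$ of degree less than $\gamma$. For large $\gamma$ we can choose a prime number $n$ with
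$$2\gamma\le(k+\theta)n\le2(1+\delta)\gamma.$$
Then $M\ge2\gamma-1$. If $I_e\ne0$ for some $e<\gamma$, then $I_e$ contains a nonzero $Q$ with coefficients in $\F_q$, and $\|\alpha Q\|\le q^{-(M-e+2)}<q^{-\gamma}$. This is impossible. So every minimal denominator satisfies
$$c(\Gamma)\ge\gamma/k\ge N,\qquad\text{where } N=(1-\delta)\frac{(k+\theta)n}{2k}.$$
Since $\pi_a$ is finite, Proposition \ref{singular} gives $\dim\Sigma_a\le\sigma=n-N+kn/p$ for every $a$. We have
$$\frac{k+\theta}{2k}-\theta=\frac{2k-1}{2k}\,\eps\ge\frac\eps2,$$
so $D-\sigma\ge(\eps/2-\delta-k/p)n-1$, and \eqref{gap} holds. Thus Proposition \ref{count} applies to every $a$, under condition (i).

The von Mangoldt function of a divisor $f$ is $\Lambda(f)=-\sum_{A\mid f}\mu(A)\deg A$. Its sum over all effective divisors of degree $n$ on $\P^1$ is $q^n+1$. Therefore
$$\sum_{f\in Z(\F_q)}\Lambda(f)=-\sum_{a=1}^naN_a(Z)=q^{-m}(q^n+1)+O\big(n^2q^{D-\eps n/20}\big).$$
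Since $n$ is prime, the only divisors which contribute are the monic irreducible polynomials of degree $n$, with weight $n$, and the $n$-th powers of the $q+1$ rational points, with weight $1$. As $\gamma\to\infty$ we have $D\to\infty$. Hence the number of monic irreducible $P$ of degree $n$ with $\|\alpha P^k\|<q^{-m}\le|P|^{-\theta}$ is $(1+o(1))\,q^{n-m}/n$. This completes the proof.
\end{proof}

\end{document}
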